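\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref*{thm:main}}
\newtheorem*{keylem}{Lemma~\ref*{lem:regular}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title{Index Divisibility for $p$-Group Actions via the Regular Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gettig's mod-$p$ congruences for indices of equivariant elliptic operators on manifolds of dimension at most $2(p-1)$ on which a finite $p$-group acts without stationary points.

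Both congruences come from one topological fact: over a complex of dimension less than $2(p-1)$ without stationary points, the regular representation is divisible by $p$ in equivariant K-theory. The proof uses no index theorem and no fixed-point formula, and it also covers $p=2$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

If a finite $p$-group permutes a finite set and fixes no element, then $p$ divides the size of the set. A classical problem in transformation groups is to find invariants of manifolds that can play the role of size in this statement. For abelian groups there is a well-developed theory in terms of cohomology and characteristic numbers \cite{Borel,tomDieck,Browder}. For arbitrary $p$-groups, Gettig \cite[Theorem 3.1]{Gettig} recently showed that in low dimensions the index of any equivariant elliptic operator will do.

We give a simpler proof of his theorem. He assumes that $p$ is odd, which we will not need.

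\begin{mainthm}
Let $p$ be a prime. Suppose a finite $p$-group $P$ acts smoothly on a closed $n$-manifold $M$, that no point is fixed by all of $P$, and that $D$ is a $P$-equivariant elliptic operator on $M$.
\begin{enumerate}[label=(\alph*)]
\item For $n<2(p-1)$, the index of $D$ is divisible by $p$.
\item For $n=2(p-1)$ and $M$ connected, let $W$ be a $P$-vector bundle such that every element of $P$ acting trivially on $M$ acts trivially on $W$. Then $\ind(D\otimes W)\equiv\rk(W)\ind(D)\pmod p$.
\end{enumerate}
\end{mainthm}

The source of the divisibility is a statement in which neither operators nor manifolds appear.

\begin{keylem}
Let $P$ be a finite $p$-group and $X$ a finite $P$-CW complex of dimension at most $2p-3$ without stationary points. Then the regular representation $\C[P]$ is divisible by $p$ in $K_P(X)$.
\end{keylem}

The index of $D$ equals the index of the $P$-invariant part of $D\otimes\C[P]$. So part (a) is the lemma applied to $M$, and part (b) follows from the lemma applied to the $(n-1)$-skeleton of $M$.

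The proof in \cite{Gettig} starts from the Atiyah--Segal fixed-point formula for a central element. It expands the inverse Euler class of each normal bundle in $\gamma$-operations and estimates cyclotomic valuations. These estimates enter a double induction on $|P|$ and $n$, with several cases according to how the central element acts. The induction on $|P|$ is then repeated for part (b), with the cohomological index theorem as a further input. None of these steps is needed here. All we use about elliptic operators is that the equivariant index depends linearly on the symbol class.

The closest earlier result is Haution's analogue of part (a) for coherent sheaves on projective varieties of dimension less than $p-1$ \cite[(1.2.1)(iii)]{Haution}, in a paper that also uses a version of the Borel construction. Our ingredients are classical. Lemma \ref{lem:adams} is an instance of the principle, due to Adams \cite{Adams61}, that K-theory at $p$ behaves like ordinary cohomology through a range of $2(p-1)$ dimensions. The Euler class argument in Lemma \ref{lem:regular} is the usual one behind Borel's localization theorem and Borsuk--Ulam theorems for elementary abelian groups; compare \cite{Borel,Browder,Turygin}. Discarding the irreducible representations of degree greater than one also occurs in Gettig's proof. We have not found Lemma \ref{lem:regular}, or this route to the theorem, in the literature.

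Section 2 contains the two lemmas and Section 3 the proof of the theorem. Section 4 records a fixed-point criterion and recalls Gettig's application to Hirzebruch's prize question.

\section{Two Lemmas}

Throughout, $p$ is a prime, $P$ is a finite $p$-group, and $\rho=\C[P]$. Bundles and operators are complex; real ones may be complexified without changing ranks or indices. A representation also denotes the corresponding product bundle. We write $Z^+$ for the one-point compactification of $Z$, and $\beta$ for a generator of $\tK(S^{2m})\cong\Z$. We use three standard results.
\begin{itemize}
\item \emph{Hopf's theorem} \cite[\S8.1]{Spanier}. If $Z$ is a CW complex of dimension at most $d$, pulling back the fundamental class is a bijection $[Z,S^d]\to H^d(Z;\Z)$.
\item \emph{Adams operations} \cite[\S5]{Adams62}. The operation $\psi^k$ is natural and additive, and acts on $\tK(S^{2j})$ as multiplication by $k^j$.
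\item \emph{The Thom isomorphism} \cite[\S3]{Segal}. A complex representation $Q$ of $P$ has a Thom class $\lambda\in\tK_P(Q^+)$, natural in the group, which restricts to a generator of $\tK(Q^+)$. For a compact $P$-space $X$, multiplication by $\lambda$ is an isomorphism $K_P(X)\to\tK_P((X\times Q)^+)$.
\end{itemize}

\begin{lemma}\label{lem:adams}
Let $m\ge1$, and let $Y$ be a finite pointed CW complex of dimension at most $2m+2p-3$. If a pointed map $g\colon Y\to S^{2m}$ induces zero on $H^{2m}(-;\F_p)$, then $y=g^*\beta$ is divisible by $p$ in $\tK(Y)$.
\end{lemma}

\begin{proof}
We show that $y$ is divisible by $p$ on each skeleton $Y_i$ with $2m\le i\le 2m+2p-3$. The pullback of the integral fundamental class under $g$ is a multiple of $p$. By Hopf's theorem, $g|_{Y_{2m}}$ therefore factors up to homotopy through a self-map of $S^{2m}$ of degree $p$. This settles $i=2m$.

Let $i>2m$ and suppose $y=pz$ on $Y_{i-1}$. The group $\tK^1(Y_i/Y_{i-1})$ is torsion-free and the coboundary of $pz$ in it vanishes, so $z$ extends to $Y_i$. There $w=y-pz$ is pulled back from $Y_i/Y_{i-1}$, a wedge of $i$-spheres. If $i$ is odd, then $w=0$. If $i=2j$, let $k$ be a primitive root mod $p$. From $\psi^ky=k^my$ and $\psi^kw=k^jw$ we get
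\[ (k^m-k^j)\,w=p\,(\psi^kz-k^mz). \]
As $0<j-m<p-1$, the integer $k^m-k^j$ is prime to $p$. Hence $w$ is divisible by $p$, and so is $y$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $X$ be a finite $P$-CW complex of dimension at most $2p-3$ without stationary points. Then $\rho\in pK_P(X)$.
\end{lemma}

\begin{proof}
We may assume $X$ is nonempty, so that $P$ is nontrivial. Let $V\cong\mu_p^r$ be the largest elementary abelian quotient of $P$, where $\mu_p\subset\C^\times$ is the group of $p$th roots of unity. Each irreducible representation of $P$ occurs in $\rho$ as often as its degree, which is a power of $p$. So modulo $p$, the class $\rho$ is the sum of all one-dimensional characters of $P$. These form a group containing the characters of $V$, and summing by cosets shows that their sum is a multiple of $\C[V]$ in $R(P)$. It is thus enough to prove that $\C[V]\in pK_P(X)$.

\smallskip
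\emph{Step 1: a nowhere-zero equivariant map.}
The stabilizer of a point $x\in X$ is a proper subgroup of $P$. It therefore lies in a normal subgroup of index $p$, which is the kernel of a nontrivial character $\chi$ of $V$. Take a continuous function $\phi$ on $X$ equal to $1$ at $x$ and to $0$ at the other points of its orbit. Then $x'\mapsto\sum_{a\in P}\chi(a)^{-1}\phi(ax')$ is an equivariant map from $X$ to the representation $\chi$, and is nonzero at $x$. By compactness, finitely many such maps have no common zero. Together they give an equivariant map
\[ s\colon X\to U\setminus\{0\},\qquad U=\chi_1\oplus\dots\oplus\chi_l, \]
where the $\chi_i$ are nontrivial characters of $V$.

\smallskip
\emph{Step 2: divisibility in cohomology.}
Fix $N>l$. The group $V=\mu_p^r$ acts on $Q=(\C^N)^r$ by scalars in each factor, and acts freely on $Q_0=(\C^N\setminus\{0\})^r$. Consider the proper map of orbit spaces
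\[ f\colon Y=(X\times Q_0)/P\longrightarrow B=Q_0/V. \]
Here $B=(S^{2N-1}/\mu_p)^r\times\R^r$ is a connected oriented manifold of dimension $2m=2Nr$. Likewise $Y$ is the product of the finite complex $(X\times(S^{2N-1})^r)/P$ with $\R^r$, so $Y^+$ is a finite complex of dimension at most $2m+2p-3$.

By the cohomology of lens spaces, $H^*(B;\F_p)$ contains $\F_p[t_1,\dots,t_r]/(t_1^N,\dots,t_r^N)$, where $t_i$ is the first Chern class of the line bundle given by the $i$th projection $V\to\mu_p$. The mod-$p$ Euler class $e$ of the bundle $Q_0\times_VU$ over $B$ is a product of $l$ nonzero linear forms in the $t_i$. Since $l<N$, it is nonzero. By Poincar\'e duality, every class in $H_c^{2m}(B;\F_p)\cong\F_p$ is then of the form $e\cup h$ with $h$ compactly supported. But $f^*e=0$, because $[x,q]\mapsto[q,s(x)]$ is a nowhere-zero section of the pulled-back bundle. Hence $f^*$ vanishes on $H_c^{2m}(B;\F_p)$.

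\smallskip
\emph{Step 3: divisibility in K-theory.}
Choose a small open ball $O\subset B$, whose preimage in $Q_0$ consists of $|V|$ disjoint balls. Let $g\colon Y^+\to B^+\to O^+=S^{2m}$ be $f$ followed by the collapse onto $O$. By Step 2 and Lemma \ref{lem:adams}, $g^*\beta$ is divisible by $p$ in $\tK(Y^+)$. So is its pullback to $\tK_P((X\times Q)^+)$ along the $P$-invariant map $(X\times Q)^+\to Y^+$ which collapses the complement of $X\times Q_0$ and passes to orbits.

This pullback comes from the class $c^*\beta\in\tK_V(Q^+)$, where $c\colon Q^+\to O^+$ maps each of the $|V|$ balls onto $O$ and collapses everything else. Write $\Ind E=\bigoplus_{v\in V}v^*E$ for induction from the trivial group to $V$, and $\Res$ for restriction. Since $V$ permutes the balls simply transitively, $c^*\beta$ is induced from the copy of $\beta$ supported on one ball. That copy generates $\tK(Q^+)$, so it equals $\pm\Res\lambda$, where $\lambda$ is the Thom class of $Q$. Therefore
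\[ c^*\beta=\pm\Ind\Res\lambda=\pm\,\C[V]\cdot\lambda. \]
Thus $\C[V]\cdot\lambda$ is divisible by $p$ in $\tK_P((X\times Q)^+)$, and the Thom isomorphism gives $\C[V]\in pK_P(X)$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $p$ be a prime. Suppose a finite $p$-group $P$ acts smoothly on a closed $n$-manifold $M$, that no point is fixed by all of $P$, and that $D$ is a $P$-equivariant elliptic operator on $M$.
\begin{enumerate}[label=(\alph*)]
\item For $n<2(p-1)$, the index of $D$ is divisible by $p$.
\item For $n=2(p-1)$ and $M$ connected, let $W$ be a $P$-vector bundle such that every element of $P$ acting trivially on $M$ acts trivially on $W$. Then $\ind(D\otimes W)\equiv\rk(W)\ind(D)\pmod p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivariant analytic index is an $R(P)$-linear function $K_P(TM)\to R(P)$ of the symbol class \cite[\S6]{AS}. So $E\mapsto\ind_P(D\otimes E)$ is an $R(P)$-linear map $K_P(M)\to R(P)$. Let $I(E)\in\Z$ be the multiplicity of the trivial representation in $\ind_P(D\otimes E)$. Then $I$ is additive. Since $\dim(\rho\otimes A)^P=\dim A$ for every representation $A$, we have
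\begin{equation}\label{eq:I}
\ind(D\otimes E)=I(\rho E)\qquad\text{for all }E\in K_P(M).
\end{equation}
A closed manifold with a smooth action of a finite group has an equivariant triangulation \cite{Illman}. After barycentric subdivision, an element preserving a simplex fixes it pointwise, so $M$ is a finite $P$-CW complex of dimension $n$.

\smallskip
\emph{(a)} Lemma \ref{lem:regular} gives $\rho=p\xi$ in $K_P(M)$, so $\ind(D)=pI(\xi)$ by \eqref{eq:I}.

\smallskip
\emph{(b)} Let $X$ be the $(n-1)$-skeleton and $H$ the kernel of the action. An element preserving an $n$-simplex fixes an open set pointwise. As it is an isometry for an invariant metric and $M$ is connected, it lies in $H$. Hence $M\setminus X$ is a disjoint union of copies of $P/H\times\R^n$. Since $n$ is even, $K^1_P(M,X)=0$, and the sequence
\[ K_P(M,X)\longrightarrow K_P(M)\longrightarrow K_P(X)\longrightarrow0 \]
of $K_P(M)$-modules is exact. Lemma \ref{lem:regular} applies to $X$, so $\rho=p\xi+\eta$ in $K_P(M)$ with $\eta$ in the image of $K_P(M,X)$.

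Because $H$ acts trivially on $W$, the restriction of $W$ to each $P/H\times\R^n$ is equivariantly isomorphic to the product bundle with trivial fiber $\C^{\rk W}$. Thus $W-\rk W$ annihilates $K_P(M,X)$, which is the compactly supported equivariant K-theory of $M\setminus X$. In particular it annihilates $\eta$, and \eqref{eq:I} gives
\[ \ind(D\otimes W)-\rk(W)\ind(D)=I\bigl(\rho\,(W-\rk W)\bigr)=p\,I\bigl(\xi\,(W-\rk W)\bigr).\qedhere \]
\end{proof}

\section{Consequences}

In low dimensions, the regular representation detects stationary points exactly.

\begin{corollary}
A finite $P$-CW complex $X$ of dimension at most $2p-3$ has a stationary point if and only if $\rho\notin pK_P(X)$.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{lem:regular}. For the other, restrict to a stationary point: $\rho$ is not divisible by $p$ in $R(P)$, since it contains the trivial representation once.
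\end{proof}

The bound cannot be raised, by an example also used in \cite{Gettig}. The cyclic shift of coordinates and the diagonal matrix listing the $p$th roots of unity generate an action of $(\Z/p)^2$ on $\C P^{p-1}$ without stationary points. The Dolbeault operator has index $1$, so \eqref{eq:I} shows that $\rho$ is not divisible by $p$ there.

The corollaries in \cite[\S4]{Gettig} follow from Theorem \ref{thm:main} as they do in that paper. We recall his deduction of the last one, which answers the prize question of \cite[p.~87]{HBJ} negatively. Here twisted $\hat A$-genera are identified with twisted Dirac indices as usual.

\begin{corollary}[Gettig]
Let $M$ be a closed connected spin $24$-manifold with $\hat A(M)=1$ and $\hat A(M;T_\C M)=0$. Then every smooth action of the monster group on $M$ is trivial.
\end{corollary}

\begin{proof}
The monster is simple, so a nontrivial action is effective. It contains a non-abelian subgroup $P$ of order $13^3$ \cite{ATLAS}. At a stationary point of $P$, the complexified tangent space would be a faithful representation. It would contain an irreducible summand of degree $13$ together with its conjugate, and these are distinct because $|P|$ is odd. As $26>24$, there is no stationary point.

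Having odd order, $P$ preserves the orientation. It fixes one of the spin structures, whose number is a power of $2$. It lifts to that structure, because a central extension of $P$ by $\Z/2$ splits. The genera do not depend on the choice of spin structure. Theorem \ref{thm:main}(b) for the Dirac operator and $W=T_\C M$ now gives $0\equiv24\pmod{13}$, which is false.
\end{proof}

\end{document}
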